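\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{esint}
\usepackage{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\pO}{\partial\Omega}
\newcommand{\tN}{\widetilde N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of solvability for equations with drifts\\ in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sakellaris's theorems on the Dirichlet and Regularity problems in bounded Lipschitz domains for $L=-\dive(A\nabla\cdot)+b\nabla\cdot$ and its adjoint, where $A$ is Lipschitz and $b$ is bounded. All four problems are deduced from one a priori estimate, whose proof combines the Rellich identity with Hardy's inequality. We use no Green's functions, layer potentials or singular integrals, and we do not assume the theory of these problems for operators without drift. The original hypotheses on $\dive b$ are not needed.
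\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Omega\subseteq\R^d$, $d\geq3$, be a bounded Lipschitz domain, and consider the operators
\[
Lu=-\dive(A\nabla u)+b\nabla u,\qquad L^tu=-\dive(A^t\nabla u)-\dive(bu).
\]
Throughout, $b\in L^\infty(\Omega;\R^d)$, and $A$ is a real matrix, possibly not symmetric, with
\begin{equation}\label{eq:A}
\lambda|\xi|^2\leq\langle A(x)\xi,\xi\rangle\leq\lambda^{-1}|\xi|^2,\qquad|A(x)-A(y)|\leq\mu|x-y|.
\end{equation}
We write $\cL$ for either of the two operators, and $u^*$ for the nontangential maximal function of $u$. The \emph{Dirichlet problem} with data $f\in L^p(\pO)$ and the \emph{Regularity problem} with data $f\in W^{1,2}(\pO)$ are
\[
D_p:\ \left\{\begin{array}{l}\cL u=0\ \text{ in }\Omega,\\ u=f\ \text{ on }\pO,\\ u^*\in L^p(\pO),\end{array}\right.
\qquad\qquad
R_2:\ \left\{\begin{array}{l}\cL u=0\ \text{ in }\Omega,\\ u=f\ \text{ on }\pO,\\ (\nabla u)^*\in L^2(\pO).\end{array}\right.
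\]
Solutions are weak solutions in $W^{1,2}_{\rm loc}(\Omega)$, and the boundary values are attained nontangentially at almost every point. As in \cite{Sak17}, a \emph{good constant} is one that depends only on $d,\lambda,\mu,\|b\|_\infty$, $\diam\Omega$ and the Lipschitz character of $\Omega$. We prove the following.

\begin{thm}\label{Dirichlet}
There is a good constant $\e>0$ such that, for $2-\e<p<\infty$, the problem $D_p$ has exactly one solution for each $f\in L^p(\pO)$, both for $L$ and for $L^t$. It satisfies $\|u^*\|_{L^p(\pO)}\leq C\|f\|_{L^p(\pO)}$, with a good constant $C$ that also depends on $p$.
\end{thm}

\begin{thm}\label{Regularity}
The problem $R_2$ for $L$ has exactly one solution for each $f\in W^{1,2}(\pO)$. It satisfies, with a good constant $C$,
\begin{equation}\label{eq:R2}
\|u^*\|_{L^2(\pO)}+\|(\nabla u)^*\|_{L^2(\pO)}\leq C\|f\|_{W^{1,2}(\pO)}.
\end{equation}
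\end{thm}

\begin{thm}\label{RegularityAdjoint}
If $b\in C^\alpha(\Omega)$ for some $\alpha\in(0,1]$, then Theorem \ref{Regularity} also holds for $L^t$, with $C$ depending in addition on $\alpha$ and $\|b\|_{C^\alpha}$.
\end{thm}

These statements contain the four main theorems of Sakellaris \cite[Theorems 1.1--1.4]{Sak17}. There, $D_p$ for $L$ is solved when $\dive b\in L^{\max\{2,d/2\}}$, the Dirichlet problem for $L^t$ is solved for $p=2$, and $R_2$ for $L^t$ is solved when $b\in C^\alpha$, $\dive b\in L^d$, and $A$ is symmetric or of class $C^{1,\alpha}$.

Our method rests on one estimate, which holds for \emph{all} $v\in W^{1,2}(\Omega)$ and not only for solutions:
\begin{equation}\label{eq:Main}
\|\tN v\|_{L^p(\pO)}\leq C\|v\|_{L^p(\pO)}+C\|\cL v\|_{W^{-1,2}(\Omega)},\qquad2-\e<p\leq2.
\end{equation}
Here $\tN$ is the averaged nontangential maximal function. To prove it, we subtract from $v$ the solution $h$ of the equation without drift that has the same boundary values. By Hardy's inequality the drift maps $h$ into $W^{-1,2}(\Omega)$, so $v-h$ is controlled in $W_0^{1,2}(\Omega)$. By Hardy's inequality again, this controls $\tN(v-h)$. Applying \eqref{eq:Main} to a solution solves the Dirichlet problem, and applying it to the derivatives of a solution solves the Regularity problem.

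For the Laplacian, the Dirichlet problem was solved by Dahlberg \cite{Dah77,Dah79} and the Regularity problem by Jerison and Kenig \cite{JK81b}. For the approach by layer potentials see \cite{Ver84,MT99,KS11}, and for operators with drifts see \cite{Anc97,HL01,KP01}. The proof in \cite{Sak17} constructs Green's functions for $L$ and $L^t$, develops the theory of harmonic measure for $L$, and inverts the single layer potentials by a continuity argument that starts from \cite{KS11}. The later paper \cite{Sak19}, also based on layer potentials and on \cite{KS11}, allows H\"older continuous $A$ and further lower order terms, which we do not treat. In particular, it already solves $R_2$ for $L^t$ without a condition on $\dive b$. Coercive systems with lower order terms are studied in \cite{XZZ18}, where, for constant coefficients, those terms are moved to the right hand side. Estimates of the type \eqref{eq:Main} for operators without drift, with Carleson norms on the right, are proved in much rougher settings in \cite{MPT22}.

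Our contribution is the short route through \eqref{eq:Main}; its ingredients are classical. The use of the Rellich identity by duality is due to Ne\v cas \cite[Chapter 5]{Nec67}. Deducing a reverse H\"older inequality for the Poisson kernel from that identity is the idea of Jerison and Kenig \cite{JK81a} (see \cite{SZ26} for a version with boundary layers), and our comparison argument is modeled on \cite{CFMS81}. Applying the Dirichlet estimate to $\nabla u$ goes back, for harmonic functions, to \cite{JK81b}. Hardy's inequality is a standard tool for $L^2$ data in smooth domains \cite{Cha91}. Other borrowed devices are credited where they appear.

We remark that if $\pO$ is connected, then subtracting a constant and using Poincar\'e's inequality in Theorem \ref{Regularity} gives $\|(\nabla u)^*\|_{L^2(\pO)}\leq C\|\nabla_Tf\|_{L^2(\pO)}$. Locally constant data on an annulus show that this form of the estimate requires connectedness.

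\subsection{Summary}
Section 2 lists the textbook results that we quote, and Section 3 proves three elementary estimates. Section 4 treats the Dirichlet problem without drift. In Section 5 we prove \eqref{eq:Main} in smooth domains, with good constants, and obtain Theorem \ref{Dirichlet} by approximation. Theorem \ref{Regularity} is proved in Section 6, and Theorem \ref{RegularityAdjoint} is reduced to it in Section 7.

\section{Preliminaries}
\subsection{Definitions}
The letters $C,c$ denote positive good constants, which may also depend on $p$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We equip $W_0^{1,2}(\Omega)$ with the norm $\|\nabla w\|_2$, and $\|\cdot\|_{-1}$ is the norm of its dual $W^{-1,2}(\Omega)$. On $\pO$ we have the surface measure $\sigma$, the outer unit normal $\nu$, the tangential gradient $\nabla_T$, and the surface balls $\Delta_r(q)=B_r(q)\cap\pO$.

Let $\delta(x)=\dist(x,\pO)$ and fix an aperture $a\geq2$, on which constants may depend. For $q\in\pO$ set
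\[
\Gamma(q)=\{x\in\Omega:|x-q|<a\delta(x)\},\qquad v^*(q)=\sup_{\Gamma(q)}|v|,\qquad
\tN v(q)=\sup_{x\in\Gamma(q)}\bigg(\fint_{B_{\delta(x)/2}(x)}|v|^2\bigg)^{1/2}.
\]
The last function is the one introduced in \cite{KP93}. The balls in its definition lie in the cone $\Gamma'(q)$ of aperture $2a+1$.

Following \cite{KP01}, we move the antisymmetric part of $A$ into the drift. Write $A=S+W$, with $S$ symmetric and $W$ antisymmetric. Then $\dive(W\nabla u)=\sum_{i,j}\partial_iW_{ij}\,\partial_ju$, first for smooth $u$ and then, by density, for $u\in W^{1,2}_{\rm loc}$. So, with $\tilde b_j=b_j-\sum_i\partial_iW_{ij}$, we have $\|\tilde b\|_\infty\leq C$ and
\begin{equation}\label{eq:Split}
Lu=L_0u+\tilde b\nabla u,\qquad L^tu=L_0u-\dive(\tilde bu),\qquad\text{where }L_0=-\dive(S\nabla\cdot).
\end{equation}
The second identity is the adjoint of the first. Subtracting a constant antisymmetric matrix from $A$ changes neither operator, so we may assume that $|A|\leq C$.

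\subsection{Lipschitz domains}
There are $r_\Omega,M>0$ such that, within distance $r_\Omega$ of any boundary point and after a rotation, $\Omega$ coincides with the region above the graph of an $M$-Lipschitz function. The Lipschitz character consists of bounds for $M$ and for the number of such charts needed to cover $\pO$. We have $\sigma(\Delta_r(q))\simeq r^{d-1}$ for $r\leq\diam\Omega$.

Patching the vertical directions of the charts with a partition of unity gives a smooth vector field $X$ with
\begin{equation}\label{eq:X}
\langle X,\nu\rangle\geq1\ \text{ on }\pO,\qquad|X|+|\nabla X|\leq C.
\end{equation}
Similarly, extending $f\in W^{1,2}(\pO)$ to be constant on vertical lines in each chart and patching gives a function $\bar f$ with trace $f$ and $\|\bar f\|_{W^{1,2}(\Omega)}\leq C\|f\|_{W^{1,2}(\pO)}$. Mollifying in the charts shows that restrictions of $C^\infty(\R^d)$ functions are dense in $W^{1,2}(\pO)$ and in $L^p(\pO)$, $p<\infty$.

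We use the standard approximation by smooth domains \cite[Theorem 1.12]{Ver84}. If $a$ is large enough in terms of the Lipschitz character, there are smooth domains $\Omega_j\Subset\Omega$ and homeomorphisms $\Lambda_j:\pO\to\pO_j$ with the following properties.
\begin{itemize}
\item The $\Omega_j$ have uniformly controlled Lipschitz character, and every compact subset of $\Omega$ lies in $\Omega_j$ for large $j$.
\item $\Lambda_j(q)\to q$ uniformly, and the segment $(q,\Lambda_j(q)]$ lies in $\Gamma(q)$.
\item The Jacobians of the $\Lambda_j$ are uniformly bounded and tend to $1$ almost everywhere, and the normals satisfy $\nu_j\circ\Lambda_j\to\nu$ almost everywhere.
\end{itemize}
The aperture $a$ may be arbitrarily large, and our uniqueness proofs use the nontangential hypotheses only along these segments. Hence the theorems also hold for the truncated cones used in \cite{Ver84,Sak17}.

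\subsection{Classical results}
We need Hardy's inequality for Lipschitz domains (see for example \cite{Anc86}),
\begin{equation}\label{eq:Hardy}
\|w/\delta\|_2\leq C\|\nabla w\|_2,\qquad w\in W_0^{1,2}(\Omega),
\end{equation}
and the following facts about weak solutions. The numbers refer to statements in \cite{GT01}.
\begin{itemize}
\item[(F1)] \emph{Maximum principle} (8.1). If $U\subseteq\Omega$ is open, $u\in W^{1,2}(U)$, $Lu\geq0$ in $U$ and $u\geq0$ on $\partial U$, then $u\geq0$.
\item[(F2)] \emph{Boundedness} (8.15, 8.17, 8.25). Let $x\in\Omega$ and $r\leq\diam\Omega$. If $u\in W^{1,2}(\Omega\cap B_r(x))$ solves $\cL u=0$ and vanishes on the possibly empty set $\pO\cap B_r(x)$, then $|u(x)|^2\leq Cr^{-d}\int_{\Omega\cap B_r(x)}u^2$. Also, solutions in $W^{1,2}(\Omega)$ satisfy $\sup_\Omega|u|\leq C\sup_{\pO}|u|+C\|u\|_2$.
\item[(F3)] \emph{Continuity} (8.22, 8.27). Solutions are continuous. If $\cL u=0$ and $u-f\in W_0^{1,2}(\Omega)$ with $f$ Lipschitz, then $u\in C(\overline\Omega)$ and $u=f$ on $\pO$. If moreover $\cL=L_0$, $|f|\leq1$ on $\pO$ and $f=0$ on $\Delta_R(q)$, then $|u(y)|\leq C(|y-q|/R)^\beta$ in $\Omega$, for a good constant $\beta>0$.
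\item[(F4)] \emph{Second derivatives} (8.12). If $\Omega$ is smooth, $Lu\in L^2(\Omega)$ and $u-f\in W_0^{1,2}(\Omega)$ with $f\in C^\infty(\R^d)$, then $u\in W^{2,2}(\Omega)$. We use this only qualitatively.
\item[(F5)] \emph{Interior gradient bound} (8.32, 8.36, with 8.17). Solutions of $Lu=0$ are $C^1$, and $|\nabla u(x)|^2\leq Cr^{-2}\fint_{B_r(x)}u^2$ if $B_r(x)\Subset\Omega$. The same holds for $L^t$ if $b\in C^\alpha$, with $C$ depending also on $\alpha$ and $\|b\|_{C^\alpha}$.
\item[(F6)] \emph{Harnack inequalities} (8.18, 8.20). A nonnegative supersolution for $\cL$ in a ball is either zero or locally bounded away from zero. A nonnegative solution in a ball $3B$ satisfies $\sup_{2B}u\leq C\inf_{2B}u$.
\end{itemize}
These facts apply to $L_0$, which is a special case of $L$. Finally, we need Gehring's lemma \cite{Geh73} in its local form.

\begin{lemma}\label{Gehring}
Let $0\leq k\in L^2(\pO)$, $q\in\pO$, $R\leq\diam\Omega$ and $K\geq2$. Suppose that
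\[
\bigg(\fint_{\Delta_r(z)}k^2\bigg)^{1/2}\leq C_0\fint_{\Delta_{Kr}(z)}k\qquad\text{for all }z\in\Delta_R(q),\ r<R.
\]
Then $\big(\fint_{\Delta_{cR}(q)}k^s\big)^{1/s}\leq C\fint_{\Delta_R(q)}k$, where $s>2$, $c$ and $C$ depend only on $d,K,C_0$ and the Lipschitz character.
\end{lemma}
\begin{proof}
Work in a chart around $q$ whose size is a small multiple of $R$. Cover the graph over a ball $D\subseteq\R^{d-1}$ of radius $t$ by a bounded number of surface balls of radius $t/K$. The hypothesis then gives $(\fint_Dk^2)^{1/2}\leq C\fint_{2D}k$. By \cite[Chapter V, Proposition 1.1]{Gia83}, this inequality for all balls in the chart implies $(\fint_Dk^s)^{1/s}\leq C(\fint_{2D}k^2)^{1/2}$ for some $s>2$. The right hand side is at most $C\fint_{4D}k$.
\end{proof}

\section{A priori estimates}
\subsection{Estimates on cones}
\begin{lemma}\label{Cones}
If $w\in W_0^{1,2}(\Omega)$, $v\in C(\Omega)$ and $2-\frac2d<p\leq2$, then
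\begin{gather}
\|\tN w\|_{L^2(\pO)}\leq C\|\nabla w\|_2,\label{eq:NHardy}\\
\sup_\Omega\delta^{(d-1)/p}|v|+\|v\|_2\leq C\|v^*\|_{L^p(\pO)}.\label{eq:Solid}
\end{gather}
\end{lemma}
\begin{proof}
For $x\in\Omega$, the set $\{q:x\in\Gamma(q)\}$ has measure comparable to $\delta(x)^{d-1}$, and the same holds for $\Gamma'$. Since $\tN w(q)^2\leq C\int_{\Gamma'(q)}w^2\delta^{-d}$, Fubini's theorem gives
\[
\int_{\pO}(\tN w)^2\,d\sigma\leq C\int_\Omega\frac{w^2}{\delta}\leq C\int_\Omega\frac{w^2}{\delta^2},
\]
and \eqref{eq:NHardy} follows from \eqref{eq:Hardy}.

For \eqref{eq:Solid}, assume that $\|v^*\|_{L^p(\pO)}=1$. As $v^*\geq|v(x)|$ on the set above, we have $|v|\leq C\delta^{(1-d)/p}$. Hence $v^2\leq C|v|^p\delta^{-\gamma}$, where $\gamma=(d-1)(2-p)/p<1$. By Fubini's theorem,
\[
\int_\Omega v^2\leq C\int_{\pO}v^*(q)^p\int_{\Gamma(q)}\delta(x)^{1-d-\gamma}\,dx\,d\sigma(q)\leq C,
\]
because $\delta(x)>|x-q|/a$ in $\Gamma(q)$.
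\end{proof}

\subsection{The Rellich estimate}
\begin{lemma}\label{Rellich}
If $\Omega$ is smooth and $u\in W^{2,2}(\Omega)$, then
\[
\|\nabla u\|_{L^2(\pO)}^2\leq C\|\nabla_Tu\|_{L^2(\pO)}^2+C\|\nabla u\|_2\big(\|\nabla u\|_2+\|L_0u\|_2\big).
\]
\end{lemma}
\begin{proof}
By density we may take $u\in C^\infty(\overline\Omega)$. With $X$ as in \eqref{eq:X}, set
\[
Y=\langle S\nabla u,\nabla u\rangle X-2\langle X,\nabla u\rangle S\nabla u.
\]
Since $S$ is symmetric, the terms $\pm2\langle S\nabla u,(\nabla^2u)X\rangle$ in $\dive Y$ cancel, and $|\dive Y|\leq C|\nabla u|^2+C|\nabla u||L_0u|$. On $\pO$ write $\nabla u=t\nu+\nabla_Tu$. Then
\[
\langle Y,\nu\rangle\leq-t^2\langle S\nu,\nu\rangle\langle X,\nu\rangle+C|t||\nabla_Tu|+C|\nabla_Tu|^2\leq-\frac\lambda2|\nabla u|^2+C|\nabla_Tu|^2.
\]
The divergence theorem gives the claim.
\end{proof}

\subsection{Solvability in $W^{-1,2}(\Omega)$}
The next lemma is well known. We include the proof, by the slicing argument of Bottaro and Marina \cite{BM73}, to show that the constant is good.

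\begin{lemma}\label{Energy}
The map $\cL:W_0^{1,2}(\Omega)\to W^{-1,2}(\Omega)$ is invertible, and $\|\nabla w\|_2\leq C\|\cL w\|_{-1}$ for $w\in W_0^{1,2}(\Omega)$.
\end{lemma}
\begin{proof}
By duality it suffices to treat $L$. Let $\eta>0$. The measure of $\{|w|>t,\ \nabla w\neq0\}$ is continuous in $t$, since $\nabla w=0$ almost everywhere on each level set. So there are levels $0=t_0<\dots<t_m=\infty$, with $m\leq1+|\Omega|/\eta$, such that each set $E_i=\{t_{i-1}<|w|<t_i,\ \nabla w\neq0\}$ has measure at most $\eta$. The function
\[
w_i=\sgn(w)\big(\min\{|w|,t_i\}-t_{i-1}\big)^+\in W_0^{1,2}(\Omega)
\]
has gradient $\chi_{E_i}\nabla w$ and vanishes on $E_l$ for $l<i$. Set $T_i=\sum_{l\geq i}\|\nabla w_l\|_2$. Testing $Lw$ with $w_i$ and using H\"older's inequality on each $E_l$, we get
\[
\lambda\|\nabla w_i\|_2^2\leq\|Lw\|_{-1}\|\nabla w_i\|_2+\|b\|_\infty\eta^{1/d}\,T_i\,\|w_i\|_{2d/(d-2)}.
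\]
If $\eta$ is a small good constant, Sobolev's inequality gives $T_i-T_{i+1}\leq\lambda^{-1}\|Lw\|_{-1}+T_i/2$. Since $T_{m+1}=0$, iteration yields $\|\nabla w\|_2\leq T_1\leq2^{m+1}\lambda^{-1}\|Lw\|_{-1}$.

The same bound holds for the drifts $\theta b$, $0\leq\theta\leq1$. For $\theta=0$ the operator is invertible by the Lax--Milgram theorem, so $L$ is invertible by the method of continuity.
\end{proof}

\section{Harmonic measure for $L_0$}
In this section $\Omega$ is smooth. For $f\in W^{1,2}(\Omega)$, let $Pf$ be the solution of $L_0h=0$ with $h-f\in W_0^{1,2}(\Omega)$.

\subsection{Construction of the kernel}
\begin{lemma}\label{Layer}
For $f\in W^{1,2}(\Omega)$ and $r>0$,
\[
\int_{\{\delta<r\}}|Pf|^2\leq Cr\int_{\pO}f^2\,d\sigma.
\]
\end{lemma}
\begin{proof}
We may assume that $r\leq\diam\Omega$. Let $h=Pf$ and $g=h\chi_{\{\delta<r\}}$, and let $v\in W_0^{1,2}(\Omega)$ solve $L_0v=g$. By Hardy's inequality,
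\[
\lambda\|\nabla v\|_2^2\leq\int_\Omega gv\leq r\|g\|_2\|v/\delta\|_2\leq Cr\|g\|_2\|\nabla v\|_2,
\]
so $\|\nabla v\|_2\leq Cr\|g\|_2$. By (F4), Lemma \ref{Rellich} applies to $v$, and since $\nabla_Tv=0$ it gives $\|\nabla v\|_{L^2(\pO)}^2\leq Cr\|g\|_2^2$. Now $\int_\Omega\langle S\nabla v,\nabla h\rangle=0$, so integration by parts shows that
\[
\|g\|_2^2=\int_\Omega h\,L_0v=-\int_{\pO}f\langle S\nabla v,\nu\rangle\,d\sigma\leq Cr^{1/2}\|f\|_{L^2(\pO)}\|g\|_2.\qedhere
\]
\end{proof}

For fixed $x\in\Omega$, the lemma and (F2) show that $f\mapsto Pf(x)$ is bounded with respect to the norm of $L^2(\pO)$. Hence there is $k_x\in L^2(\pO)$ with
\[
Pf(x)=\int_{\pO}k_xf\,d\sigma\qquad\text{for all }f\in W^{1,2}(\Omega).
\]
By the maximum principle $k_x\geq0$, and $\int_{\pO}k_x\,d\sigma=1$ because $P1=1$.

\subsection{Estimates on the kernel}
\begin{lemma}\label{Kernel}
There are good constants $s>2$ and $c>0$ such that, for all $x\in\Omega$ and $q\in\pO$,
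\[
\bigg(\fint_{\Delta_{c|x-q|}(q)}k_x^s\bigg)^{1/s}\leq\frac{C\delta(x)^\beta}{|x-q|^{d-1+\beta}}.
\]
\end{lemma}
\begin{proof}
Set $R=|x-q|/4$. We first check the hypothesis of Lemma \ref{Gehring}. Let $z\in\Delta_R(q)$ and $r<R$, so that $x$ lies in $U=\Omega\setminus\overline{B_{2r}(z)}$. Let $f$ be a Lipschitz function that vanishes on $\pO\setminus\Delta_r(z)$. If $y\in\Omega\cap\partial B_{2r}(z)$, then $Pf$ vanishes on $\pO\cap B_r(y)$, and $\delta<3r$ in $\Omega\cap B_r(y)$. So (F2) and Lemma \ref{Layer} give
\[
|Pf(y)|\leq m:=Cr^{(1-d)/2}\|f\|_{L^2(\pO)}.
\]
Take a Lipschitz function $\psi$ with $\chi_{\Delta_{Kr/2}(z)}\leq\psi\leq\chi_{\Delta_{Kr}(z)}$ on $\pO$. At the same points $y$, (F3) gives $1-P\psi(y)\leq C(4/K)^\beta\leq1/2$, if $K$ is a large good constant. Thus $Pf\leq2mP\psi$ on $\Omega\cap\partial B_{2r}(z)$. This also holds on the rest of $\partial U$, where $Pf=0$, and so it holds at $x$ by (F1). That is,
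\[
\int_{\pO}k_xf\,d\sigma\leq Cr^{(1-d)/2}\|f\|_{L^2(\pO)}\int_{\Delta_{Kr}(z)}k_x\,d\sigma.
\]
Taking the supremum over $f$, we obtain $(\fint_{\Delta_r(z)}k_x^2)^{1/2}\leq C\fint_{\Delta_{Kr}(z)}k_x$.

By Lemma \ref{Gehring}, it remains to show that $\int_{\Delta_R(q)}k_x\,d\sigma\leq C(\delta(x)/R)^\beta$. This is clear if $\delta(x)\geq R$. Otherwise, a boundary point $\hat x$ nearest to $x$ satisfies $|\hat x-q|>3R$. A Lipschitz function $f$ with $\chi_{\Delta_R(q)}\leq f\leq\chi_{\Delta_{2R}(q)}$ on $\pO$ then vanishes on $\Delta_R(\hat x)$, and (F3) gives $Pf(x)\leq C(\delta(x)/R)^\beta$, as required.
\end{proof}

\subsection{Maximal functions}
Let $s'<2$ be the exponent conjugate to $s$, and define $\e>0$ by $2-\e=\max\{s',2-\frac2d\}$.

\begin{prop}\label{NoDrift}
For $p>2-\e$, $f\in W^{1,2}(\Omega)$ and any aperture, $\|(Pf)^*\|_{L^p(\pO)}\leq C\|f\|_{L^p(\pO)}$.
\end{prop}
\begin{proof}
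Let $x\in\Gamma(q)$ and $r_j=2^j\delta(x)$. The sets $E_j=\{z\in\pO:r_j\leq|x-z|<2r_j\}$, $j\geq0$, cover $\pO$. Each $E_j$ lies in $\Delta_{(a+2)r_j}(q)$, and is covered by a bounded number of balls $\Delta_{c|x-z|}(z)$ with $z\in E_j$. So Lemma \ref{Kernel} gives $\|k_x\|_{L^s(E_j)}\leq C2^{-j\beta}r_j^{(1-d)/s'}$. By H\"older's inequality,
\[
|Pf(x)|\leq C\sum_{j\geq0}2^{-j\beta}\bigg(r_j^{1-d}\int_{E_j}|f|^{s'}\,d\sigma\bigg)^{1/s'}\leq C\,\mathcal M(|f|^{s'})(q)^{1/s'},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\pO$. Since $p>s'$, this operator is bounded on $L^{p/s'}(\pO)$.
\end{proof}

\section{The Dirichlet problem for $L$ and $L^t$}
\subsection{The main estimate}
\begin{prop}\label{MainEstimate}
If $\Omega$ is smooth and $2-\e<p\leq2$, then every $v\in W^{1,2}(\Omega)$ satisfies
\[
\|\tN v\|_{L^p(\pO)}\leq C\|v\|_{L^p(\pO)}+C\|\cL v\|_{-1}.
\]
\end{prop}
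\begin{proof}
Write $v=h+w$, where $h=Pv$ and $w\in W_0^{1,2}(\Omega)$. Proposition \ref{NoDrift} for the cones $\Gamma'$, together with \eqref{eq:Solid}, gives
\begin{equation}\label{eq:h}
\|\tN h\|_{L^p(\pO)}+\|h\|_2\leq C\|v\|_{L^p(\pO)}.
\end{equation}
We claim that $\|\cL h\|_{-1}\leq C\|h\|_2$. By \eqref{eq:Split}, $L^th=-\dive(\tilde bh)$, so this is immediate for $L^t$. For $Lh=\tilde b\nabla h$, test the equation $L_0h=0$ with $\delta^2h\in W_0^{1,2}(\Omega)$ to get $\|\delta\nabla h\|_2\leq C\|h\|_2$. Then, for $\varphi\in W_0^{1,2}(\Omega)$, Hardy's inequality gives
\[
\bigg|\int_\Omega\tilde b\nabla h\cdot\varphi\bigg|\leq C\|\delta\nabla h\|_2\|\varphi/\delta\|_2\leq C\|h\|_2\|\nabla\varphi\|_2,
\]
which proves the claim. Now \eqref{eq:NHardy} and Lemma \ref{Energy} show that
\[
\|\tN w\|_{L^2(\pO)}\leq C\|\nabla w\|_2\leq C\|\cL v-\cL h\|_{-1}\leq C\|\cL v\|_{-1}+C\|h\|_2.
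\]
Since $p\leq2$, this and \eqref{eq:h} prove the proposition.
\end{proof}

For a solution, $u^*\leq C\tN u$ by (F2). So if $\Omega$ is smooth, $u\in W^{1,2}(\Omega)$ and $\cL u=0$, then
\begin{equation}\label{eq:SmoothD}
\|u^*\|_{L^p(\pO)}\leq C\|u\|_{L^p(\pO)},\qquad2-\e<p\leq2.
\end{equation}
We now return to a Lipschitz domain $\Omega$. Estimates \eqref{eq:Solid} and \eqref{eq:SmoothD} hold in the domains $\Omega_j$ with constants independent of $j$.

\subsection{Uniqueness}
\begin{lemma}\label{Uniqueness}
If $\cL u=0$ in $\Omega$ and $u\circ\Lambda_j\to0$ in $L^p(\pO)$ for some $p>2-\e$, then $u=0$.
\end{lemma}
\begin{proof}
We may assume that $p\leq2$. Then \eqref{eq:Solid} and \eqref{eq:SmoothD} in $\Omega_j$ give $\|u\|_{L^2(\Omega_j)}\leq C\|u\|_{L^p(\pO_j)}\to0$.
\end{proof}

\subsection{Existence}\label{Existence}
Let $f\in C^\infty(\R^d)$. By Lemma \ref{Energy} there is a unique $u_f\in f+W_0^{1,2}(\Omega)$ with $\cL u_f=0$. It depends linearly on $f$, and by (F3) it is continuous in $\overline\Omega$ and equals $f$ on $\pO$.

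Let $u_j$ be the corresponding solution in $\Omega_j$, extended by $f$ to $\Omega$. By Lemma \ref{Energy}, the sequence $u_j-f$ is bounded in $W_0^{1,2}(\Omega)$. Every weak limit point of $u_j$ solves the equation in $\Omega$, and so equals $u_f$. Hence $u_j\to u_f$ in $L^2(\Omega)$. Applying (F2) and (F5) to $u_j-u_f$, we see that $u_j\to u_f$ pointwise and, when $\cL=L$, that $\nabla u_j\to\nabla u_f$ pointwise.

If $x\in\Gamma(q)$, then $x\in\Omega_j$ and $|x-\Lambda_j(q)|<a\dist(x,\pO_j)$ for large $j$. Therefore $u_f^*(q)\leq\liminf_ju_j^*(\Lambda_j(q))$, where $u_j^*$ is computed in $\Omega_j$, and likewise for the gradients. Fatou's lemma gives
\begin{equation}\label{eq:Fatou}
\|u_f^*\|_{L^p(\pO)}\leq\liminf_{j\to\infty}\|u_j^*\|_{L^p(\pO_j)},\qquad
\|(\nabla u_f)^*\|_{L^2(\pO)}\leq\liminf_{j\to\infty}\|(\nabla u_j)^*\|_{L^2(\pO_j)},
\end{equation}
the second inequality being for $\cL=L$.

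\begin{proof}[Proof of Theorem \ref{Dirichlet}]
If $u$ solves $D_p$ with zero data, then $|u\circ\Lambda_j|\leq u^*$ and $u\circ\Lambda_j\to0$ almost everywhere. So $u=0$, by dominated convergence and Lemma \ref{Uniqueness}.

For existence, suppose first that $2-\e<p\leq2$. For smooth $f$, \eqref{eq:SmoothD} and \eqref{eq:Fatou} give
\begin{equation}\label{eq:D}
\|u_f^*\|_{L^p(\pO)}\leq C\|f\|_{L^p(\pO)}.
\end{equation}
Given $f\in L^p(\pO)$, take smooth $f_n\to f$ in $L^p(\pO)$. By \eqref{eq:D} and \eqref{eq:Solid}, the $u_{f_n}$ converge locally uniformly to a limit $u_f$ that does not depend on the sequence. By Caccioppoli's inequality they also converge in $W^{1,2}_{\rm loc}(\Omega)$, so $\cL u_f=0$. Fatou's lemma extends \eqref{eq:D} to all $f\in L^p(\pO)$. Moreover,
\[
\limsup_{\Gamma(q)\ni x\to q}|u_f(x)-f(q)|\leq u_{f-f_n}^*(q)+|f_n(q)-f(q)|.
\]
The right hand side tends to $0$ in $L^p(\pO)$, so the left hand side vanishes almost everywhere. Thus $u_f$ solves $D_p$.

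If $f$ is bounded, we can choose the $f_n$ with $|f_n|\leq\|f\|_{L^\infty(\pO)}$. Then the second part of (F2), together with \eqref{eq:Solid} and \eqref{eq:D}, gives $\sup_\Omega|u_f|\leq C\|f\|_{L^\infty(\pO)}$. So the sublinear map $f\mapsto u_f^*$ is bounded on $L^2(\pO)$ and on $L^\infty(\pO)$, and Marcinkiewicz interpolation gives \eqref{eq:D} for $2<p<\infty$.
\end{proof}

\section{The Regularity problem for $L$}
\begin{prop}\label{SmoothR}
Let $\Omega$ be smooth and $f\in C^\infty(\R^d)$. If $u\in f+W_0^{1,2}(\Omega)$ solves $Lu=0$, then $\|(\nabla u)^*\|_{L^2(\pO)}\leq C\|f\|_{W^{1,2}(\pO)}$.
\end{prop}
\begin{proof}
Lemma \ref{Energy}, applied to $u-\bar f$ with $\bar f$ as in Section 2.2, gives $\|\nabla u\|_2\leq C\|f\|_{W^{1,2}(\pO)}$. By (F4), $u\in W^{2,2}(\Omega)$. Since $L_0u=-\tilde b\nabla u$, Lemma \ref{Rellich} gives $\|\nabla u\|_{L^2(\pO)}\leq C\|f\|_{W^{1,2}(\pO)}$. Differentiating the equation, we find
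\[
L_0(\partial_iu)=\dive\big((\partial_iS)\nabla u\big)-\partial_i(\tilde b\nabla u),\qquad\text{so}\qquad\|L_0(\partial_iu)\|_{-1}\leq C\|\nabla u\|_2.
\]
Proposition \ref{MainEstimate}, for the operator $L_0$ and the functions $\partial_iu\in W^{1,2}(\Omega)$, now shows that
\[
\|\tN(\nabla u)\|_{L^2(\pO)}\leq C\|\nabla u\|_{L^2(\pO)}+C\|\nabla u\|_2\leq C\|f\|_{W^{1,2}(\pO)}.
\]
Finally, apply (F5) in $B_{\delta(x)/2}(x)$ to $u$ minus its average over that ball. With Poincar\'e's inequality, this gives $(\nabla u)^*\leq C\tN(\nabla u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Regularity}]
If $u$ solves $R_2$ with zero data, then integrating along the segment $(q,\Lambda_j(q)]$ gives
\begin{equation}\label{eq:Segment}
|u(\Lambda_j(q))|\leq|\Lambda_j(q)-q|\,(\nabla u)^*(q)\qquad\text{for almost every }q.
\end{equation}
So $u=0$ by Lemma \ref{Uniqueness}.

For existence, we show that the solution $u_f$ of $D_2$ satisfies \eqref{eq:R2}. If $f\in C^\infty(\R^d)$, then $\|f\|_{W^{1,2}(\pO_j)}\to\|f\|_{W^{1,2}(\pO)}$, by the convergence of the normals and the Jacobians. So \eqref{eq:R2} follows from Proposition \ref{SmoothR} in $\Omega_j$, \eqref{eq:Fatou} and \eqref{eq:D}. For general $f$, take smooth $f_n\to f$ in $W^{1,2}(\pO)$. Then $u_{f_n}\to u_f$ locally uniformly, so $\nabla u_{f_n}\to\nabla u_f$ pointwise by (F5), and Fatou's lemma gives \eqref{eq:R2}.
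\end{proof}

\section{The Regularity problem for $L^t$}
Division by a positive solution turns $L^t$ into an operator of the same form as $L$. This is Doob's transform; see \cite{Lee26} for a recent use of the same weight for equations with drifts.

\begin{lemma}\label{Weight}
If $b\in C^\alpha(\Omega)$, there is a Lipschitz function $\rho$ on $\overline\Omega$ with $L^t\rho=0$ in $\Omega$, $1\leq\rho\leq C$, and Lipschitz constant at most $C$. Here $C$ also depends on $\alpha$ and $\|b\|_{C^\alpha}$.
\end{lemma}
\begin{proof}
Let $B\supseteq\Omega$ be a ball of radius $\diam\Omega$. Extend $b$ and $A$ entry by entry to $4B$, keeping their H\"older and Lipschitz constants. Then compose $A$ with the nearest point projection onto the closed convex set of matrices that satisfy the first condition in \eqref{eq:A}. The projection is $1$-Lipschitz, so our hypotheses now hold in $4B$.

By Lemma \ref{Energy} there is $\rho\in W_0^{1,2}(4B)$ with $L^t\rho=\chi_{4B\setminus3B}$. If $0\leq g\in L^2(4B)$ and $v\in W_0^{1,2}(4B)$ solves $Lv=g$, then $v\geq0$ by (F1), so $\int_{4B}\rho g=\int_{4B\setminus3B}v\geq0$. Hence $\rho$ is a nonnegative, nonzero supersolution in $4B$, and it is a solution in $3B$. By (F6), after multiplication by a positive constant we have $1\leq\rho\leq C$ in $2B$. Then (F5) gives $|\nabla\rho|\leq C$ in $\overline B$.
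\end{proof}

\begin{proof}[Proof of Theorem \ref{RegularityAdjoint}]
Solutions are $C^1$ by (F5), so uniqueness follows from \eqref{eq:Segment} and Lemma \ref{Uniqueness} as before.

The vector field $V=A^t\nabla\rho+b\rho$ is bounded and divergence free in $\Omega$. Hence, for $v\in W^{1,2}_{\rm loc}(\Omega)$,
\[
L^t(\rho v)=-\dive(\rho A^t\nabla v+vV)=-\dive(\rho A^t\nabla v)-V\nabla v.
\]
The matrix $\rho A^t$ is elliptic and Lipschitz, so Theorem \ref{Regularity} applies to the operator on the right. Given $f\in W^{1,2}(\pO)$, let $v$ solve $R_2$ for this operator with data $f/\rho\in W^{1,2}(\pO)$. Then $u=\rho v$ solves $L^tu=0$ and converges to $f$ nontangentially almost everywhere. Finally, $|u|+|\nabla u|\leq C(|v|+|\nabla v|)$, so \eqref{eq:R2} for $v$ gives \eqref{eq:R2} for $u$.
\end{proof}

\begin{thebibliography}{CFMS81}

\bibitem[Anc86]{Anc86}
A.~Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. (2) \textbf{34} (1986), 274--290.

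\bibitem[Anc97]{Anc97}
A.~Ancona, \emph{First eigenvalues and comparison of Green's functions for elliptic operators on manifolds or domains}, J. Anal. Math. \textbf{72} (1997), 45--92.

\bibitem[BM73]{BM73}
G.~Bottaro and M.~E. Marina, \emph{Problema di Dirichlet per equazioni ellittiche di tipo variazionale su insiemi non limitati}, Boll. Un. Mat. Ital. (4) \textbf{8} (1973), 46--56.

\bibitem[CFMS81]{CFMS81}
L.~Caffarelli, E.~Fabes, S.~Mortola, and S.~Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

\bibitem[Cha91]{Cha91}
J.~Chabrowski, \emph{The Dirichlet problem with $L^2$-boundary data for elliptic linear equations}, Lecture Notes in Mathematics, vol.~1482, Springer, 1991.

\bibitem[Dah77]{Dah77}
B.~E.~J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. \textbf{65} (1977), 275--288.

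\bibitem[Dah79]{Dah79}
B.~E.~J. Dahlberg, \emph{On the Poisson integral for Lipschitz and $C^1$-domains}, Studia Math. \textbf{66} (1979), 13--24.

\bibitem[Geh73]{Geh73}
F.~W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem[Gia83]{Gia83}
M.~Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Annals of Mathematics Studies, vol.~105, Princeton University Press, 1983.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[HL01]{HL01}
S.~Hofmann and J.~L. Lewis, \emph{The Dirichlet problem for parabolic operators with singular drift terms}, Mem. Amer. Math. Soc. \textbf{151} (2001), no.~719.

\bibitem[JK81a]{JK81a}
D.~S. Jerison and C.~E. Kenig, \emph{The Dirichlet problem in nonsmooth domains}, Ann. of Math. (2) \textbf{113} (1981), 367--382.

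\bibitem[JK81b]{JK81b}
D.~S. Jerison and C.~E. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. (N.S.) \textbf{4} (1981), 203--207.

\bibitem[KP93]{KP93}
C.~E. Kenig and J.~Pipher, \emph{The Neumann problem for elliptic equations with nonsmooth coefficients}, Invent. Math. \textbf{113} (1993), 447--509.

\bibitem[KP01]{KP01}
C.~E. Kenig and J.~Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. \textbf{45} (2001), 199--217.

\bibitem[KS11]{KS11}
C.~E. Kenig and Z.~Shen, \emph{Layer potential methods for elliptic homogenization problems}, Comm. Pure Appl. Math. \textbf{64} (2011), 1--44.

\bibitem[Lee26]{Lee26}
H.~Lee, \emph{Well-posedness of linear elliptic equations with $L^d$-drifts under divergence-type conditions}, arXiv:2604.03601 (2026).

\bibitem[MPT22]{MPT22}
M.~Mourgoglou, B.~Poggi, and X.~Tolsa, \emph{Solvability of the Poisson--Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem}, arXiv:2207.10554 (2022).

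\bibitem[MT99]{MT99}
M.~Mitrea and M.~Taylor, \emph{Boundary layer methods for Lipschitz domains in Riemannian manifolds}, J. Funct. Anal. \textbf{163} (1999), 181--251.

\bibitem[Ne\v c67]{Nec67}
J.~Ne\v cas, \emph{Les m\'ethodes directes en th\'eorie des \'equations elliptiques}, Masson, Paris, 1967.

\bibitem[Sak17]{Sak17}
G.~Sakellaris, \emph{Boundary value problems in Lipschitz domains for equations with drifts}, arXiv:1701.08332 (2017).

\bibitem[Sak19]{Sak19}
G.~Sakellaris, \emph{Boundary value problems in Lipschitz domains for equations with lower order coefficients}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5947--5989.

\bibitem[SZ26]{SZ26}
Z.~Shen and J.~Zhuge, \emph{Large-scale harmonic measures and nontangential maximal functions in periodic homogenization}, arXiv:2603.21902 (2026).

\bibitem[Ver84]{Ver84}
G.~Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. \textbf{59} (1984), 572--611.

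\bibitem[XZZ18]{XZZ18}
Q.~Xu, P.~Zhao, and S.~Zhou, \emph{The methods of layer potentials for general elliptic homogenization problems in Lipschitz domains}, arXiv:1801.09220 (2018).

\end{thebibliography}

\end{document}
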